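\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\LL}{\mathcal L}
\newcommand{\op}[1]{\lVert #1\rVert_{op}}
\newcommand{\hs}[1]{\lVert #1\rVert_{HS}}

\title{A maximum principle for measures strongly log-concave on a subspace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Consider a log-concave probability measure $d\mu=e^{-V}dx$ on $\R^n$, where
$V:\R^n\to\R\cup\{+\infty\}$ is convex. Its Poincar\'e constant $c_P(\mu)$ is
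the least $c$ for which $\Var_\mu(f)\le c^2\,\E_\mu|\nabla f|^2$ for every
locally Lipschitz $f$. Its concentration function is
\[
\alpha_\mu(r)=\sup_{\mu(A)\ge1/2}\mu(A_r^c),
\qquad A_r=\{x:\ d(x,A)\le r\}.
\]
Each of these controls the other. A Poincar\'e inequality gives exponential
concentration, by Gromov and V.~Milman \cite{GM}. Conversely, E.~Milman
\cite{M09} proved that for log-concave $\mu$,
\begin{equation}\label{eq:milman}
c_P(\mu)\ \lesssim\ \sup_{f\ 1\text{-Lipschitz}}\E_\mu|f-\mathrm{med}_\mu f|
\ \le\ 2\int_0^\infty\alpha_\mu(r)\,dr .
\end{equation}
The symbol $\lesssim$ denotes an inequality up to a universal factor.

Concentration is easy when the potential is curved in every direction. If
$V-\kappa|x|^2/2$ is convex, then any two measurable sets with $d(A,B)\ge r$
satisfy
\begin{equation}\label{eq:gauss}
\mu(A)\,\mu(B)\le e^{-\kappa r^2/4}.
\end{equation}
Indeed, $V(\frac{x+x'}2)+\kappa r^2/8\le\frac12(V(x)+V(x'))$ for $x\in A$ and
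$x'\in B$, so the Pr\'ekopa--Leindler inequality \cite{Pre} applies to
$\mathbf 1_Ae^{-V}$, $\mathbf 1_Be^{-V}$ and $e^{-V-\kappa r^2/8}$.

Without curvature, the relevant parameter is $\Psi_k$, the largest Poincar\'e
constant of an isotropic (centered, with identity covariance) log-concave
measure on $\R^k$. Linear functions show that $\Psi_k\ge1$. By a linear change
of variables, a log-concave density $\nu$ on $\R^k$ with covariance $\Sigma$
satisfies
\begin{equation}\label{eq:psi}
c_P(\nu)\le\Psi_k\op{\Sigma}^{1/2}.
\end{equation}
Kannan, Lov\'asz and Simonovits \cite{KLS} conjectured that $\Psi_k$ is
bounded. After a long series of improvements based on Eldan's stochastic
localization \cite{Eldan}, this was established in 2026 \cite{BKL,SZ,BK}; see
\cite{M26} for a shorter proof. No upper bound on $\Psi_k$ is used below.

Bizeul \cite{Biz} treated the intermediate situation, in which $V$ is curved
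along a subspace only. The purpose of this note is to give a short
deterministic proof of his theorem.

\begin{theorem}[Bizeul]\label{thm:main}
Let $d\mu=e^{-V}dx$ be a probability measure on $\R^n$, let $E$ be a subspace
of codimension $k\ge1$, and let $\eta>0$. Assume that $V-\eta|P_Ex|^2/2$ is
convex, which for $V$ of class $C^2$ means $\nabla^2V\ge\eta P_E$. Put
\[
Q=P_{E^\perp}\mathrm{Cov}(\mu)P_{E^\perp},\qquad \sigma=\op{Q}^{1/2},\qquad
\beta=\max(\log k,1).
\]
Then, with a universal constant $c>0$:
\begin{enumerate}[(i)]
\item $c_P(\mu)\lesssim\max\big(\eta^{-1/2},\ \sigma\Psi_k\sqrt\beta\big)$.
\item For all $r>0$,
\[
\alpha_\mu(r)\le2\exp\Big(-c\min\Big(\frac r\sigma,\ \eta r^2,\
\frac{r^2}{\sigma^2\Psi_k^2\beta}\Big)\Big).
\]
\end{enumerate}
\end{theorem}

When $E=\{0\}$, every $\eta$ is admissible, and we obtain the following.

\begin{coro}\label{cor}
An isotropic log-concave measure on $\R^n$, $n\ge2$, satisfies
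$\alpha_\mu(r)\le2\exp\big(-c\min(r,\,r^2/(\Psi_n^2\log n))\big)$ for all
$r>0$.
\end{coro}

\begin{remark}
The proof in \cite{Biz} writes $\mu$ as an average of random Gaussian tilts. It
shows that the covariance stays bounded, and that a set of measure $1/2$ stays
large, outside an exponentially unlikely event. The streamlined treatment of
the case $E=\{0\}$ by Klartag and Lehec \cite{KL} follows the same plan.

Our observation is that \emph{one} tilt is enough, provided that it charges two
given sets. We find it by minimizing an explicit function of $k+1$ variables.
This removes the stochastic differential equation, the stopping times, the
martingale deviation inequalities and the tail bound for the covariance. Only
two pointwise differential inequalities remain, Lemmas \ref{lem:sets} and
\ref{lem:cov}.

The KLS theorem, combined with \cite{GM}, implies Corollary \ref{cor} even
without the quadratic term. That route rests on a much deeper result, and needs
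a further argument when $E\ne\{0\}$.
\end{remark}

\begin{remark}
The computations behind the two differential inequalities come from the
stochastic literature. The tilts and the use of third moments are due to Eldan
\cite{Eldan}, and we take them in the form of Lee and Vempala \cite{LV}.
Restricting the tilts to a subspace follows \cite{K18,Biz}. Lemma
\ref{lem:sets} is the pointwise form of an estimate for small sets in
\cite{LV2}. The third moment bound in Lemma \ref{lem:third} is standard
\cite{Eldan,LV2}, and the potential of Lemma \ref{lem:cov} is the one used in
\cite{KL}. Gaussian tilts are handled without stochastic calculus, for other
purposes, in \cite{KP,Bra,BM}.

The contribution of this note is Proposition \ref{prop:tilt}, where the tilt is
selected by the usual penalization proof of the parabolic maximum principle. We
have not found this step in earlier work.
\end{remark}

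We will prove a symmetric form of (ii): if $d(A,B)\ge r>0$, then
\begin{equation}\label{eq:two}
\mu(A)\,\mu(B)\le\exp\Big(-c\min\Big(\frac r\sigma,\ \eta r^2,\
\frac{r^2}{\sigma^2\Psi_k^2\beta}\Big)\Big).
\end{equation}

\begin{lemma}\label{lem:red}
Theorem \ref{thm:main} follows from \eqref{eq:two} for compactly supported
$\mu$ with $\sigma=1$.
\end{lemma}

\begin{proof}
The dilation $x\mapsto x/\sigma$ turns $(r,\eta,\sigma)$ into
$(r/\sigma,\eta\sigma^2,1)$ and leaves \eqref{eq:two} unchanged. Conditioning
$\mu$ on a large ball preserves the hypothesis, and $\mu(A)$, $\mu(B)$ and
$\sigma$ are recovered as the radius tends to infinity. So \eqref{eq:two} holds
in general. The choice $B=A_r^c$ gives (ii). Integrating (ii) in
\eqref{eq:milman} gives
$c_P(\mu)\lesssim\sigma+\eta^{-1/2}+\sigma\Psi_k\sqrt\beta$, which is (i)
because $\Psi_k\sqrt\beta\ge1$.
\end{proof}

Three more classical facts will be used. Marginals of log-concave measures are
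log-concave \cite{Pre}. By Borell's lemma \cite{Bor}, there is a universal
$b>0$ such that every centered log-concave real random variable $\xi$ of
variance at most $1$ satisfies
\begin{equation}\label{eq:borell}
\E\,e^{\xi/b}\le2 .
\end{equation}
Finally, the Golden--Thompson inequality \cite{Gol,Tho} states that
$\tr\,e^{M+H}\le\tr(e^Me^H)$ for symmetric matrices $M$ and $H$.

\section{Restricted Gaussian tilts}

From now on $\mu$ is as in Lemma \ref{lem:red}. Identify $E^\perp$ with $\R^k$,
write $y=P_{E^\perp}x$, and fix $R$ such that $|y|\le R$ on the support of
$\mu$. For $t\ge0$ and $\theta\in\R^k$, define a log-concave probability
measure on $\R^n$ by
\[
d\mu_{t,\theta}=\frac1{Z(t,\theta)}\,e^{\theta\cdot y-t|y|^2/2}\,d\mu .
\]
We write $\E$ for integration against $\mu_{t,\theta}$, and set
\[
a=\E y,\qquad z=y-a,\qquad \Sigma=\E\,zz^T .
\]
The support is compact, so $Z$, $a$ and $\Sigma$ are smooth in $(t,\theta)$.
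Note that $|a|\le R$ and $\op{\Sigma(0,0)}=1$.

With $\nabla$, $\Delta$ and $\partial_i$ acting on $\theta$, let
\[
\LL=\partial_t+\tfrac12\Delta+a\cdot\nabla .
\]
For a vector-valued or matrix-valued function $u$ and a smooth $\Phi$, the
chain rule reads
\begin{equation}\label{eq:chain}
\LL\,\Phi(u)=D\Phi(u)[\LL u]
+\frac12\sum_{i=1}^kD^2\Phi(u)[\partial_iu,\partial_iu].
\end{equation}

\begin{lemma}\label{lem:harm}
If $\varphi$ is a measurable function of $x$, bounded on the support of $\mu$,
then $\nabla\E\varphi=\E[\varphi z]$ and $\LL\,\E\varphi=0$.
\end{lemma}

\begin{proof}
Differentiation under the integral gives $\nabla Z=Za$ and the first identity.
The operator $\partial_t+\frac12\Delta$ annihilates
$e^{\theta\cdot y-t|y|^2/2}$, hence also $Z$ and $Z\,\E\varphi$. By the product
rule, $0=(\partial_t+\frac12\Delta)(Z\,\E\varphi)=Z\,\LL\,\E\varphi$.
\end{proof}

Fix two disjoint sets $A$ and $B$ of positive measure, and put
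\[
\ell(t,\theta)=-\log\big(\mu_{t,\theta}(A)\,\mu_{t,\theta}(B)\big).
\]
Since the sets are disjoint, $\ell\ge\log4$.

\begin{lemma}\label{lem:sets}
$\LL\ell\le2b^2\op{\Sigma}\,\ell^2$.
\end{lemma}

\begin{proof}
Let $s=\mu_{t,\theta}(A)$. By Lemma \ref{lem:harm} and \eqref{eq:chain},
\[
\LL(-\log s)=\frac{|\nabla s|^2}{2s^2}=\frac12\big|\E[z\mid A]\big|^2 .
\]
For a unit vector $v$, apply \eqref{eq:borell} to
$\xi=v\cdot z/\op{\Sigma}^{1/2}$. With Jensen's inequality, it gives
$\exp(\E[\xi\mid A]/b)\le\E[e^{\xi/b}\mid A]\le2/s$. Therefore
$|\E[z\mid A]|\le b\op{\Sigma}^{1/2}\log(2/s)$. Adding the same estimate for
$B$, we get
\[
\LL\ell\le\tfrac12b^2\op{\Sigma}(\ell+\log4)^2\le2b^2\op{\Sigma}\,\ell^2 .
\qedhere
\]
\end{proof}

\section{A barrier for the covariance matrix}

Lemma \ref{lem:sets} is useful where $\Sigma$ is bounded, so we also need a
differential inequality for the size of $\Sigma$. Let $H_i=\E[z_i\,zz^T]$.

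\begin{lemma}\label{lem:third}
We have $\partial_i\Sigma=H_i$, $\ \LL\Sigma=-\Sigma^2$, and
$\op{\sum_iH_i^2}\le4\Psi_k^2\op{\Sigma}^3$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:harm} to both terms of $\Sigma=\E\,yy^T-aa^T$. Since
$\E z_i=0$, we find $\partial_i\Sigma=H_i$. Since $\LL a=0$ and $\partial_ia$
is the $i$-th column of $\Sigma$, we find
$\LL\Sigma=-\sum_i(\partial_ia)(\partial_ia)^T=-\Sigma^2$.

For a unit vector $v$, let $M=\E[(v\cdot z)\,zz^T]$. By symmetry of the third
moments, $v^T(\sum_iH_i^2)v=\hs{M}^2$. We use Cauchy--Schwarz, and then the
Poincar\'e inequality \eqref{eq:psi} for the law of $z$ on $\R^k$:
\begin{align*}
\hs{M}^2=\E\big[(v\cdot z)\,z^TMz\big]
&\le\op{\Sigma}^{1/2}\,\Var(z^TMz)^{1/2}\\
&\le\Psi_k\op{\Sigma}\big(\E|2Mz|^2\big)^{1/2}
\le2\Psi_k\op{\Sigma}^{3/2}\hs{M}.
\end{align*}
Hence $\hs{M}^2\le4\Psi_k^2\op{\Sigma}^3$.
\end{proof}

We replace the operator norm by the smooth function
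\[
N(t,\theta)=\Phi(\Sigma),\qquad \Phi(M)=\frac1\beta\log\tr\,e^{\beta M}.
\]
As $\beta\ge\log k$, it satisfies $\op{\Sigma}\le N\le\op{\Sigma}+1$.

\begin{lemma}\label{lem:cov}
$\LL N\le2\beta\Psi_k^2\op{\Sigma}^3$.
\end{lemma}

\begin{proof}
The matrix $W=e^{\beta\Sigma}/\tr\,e^{\beta\Sigma}$ is positive and has trace
one. For symmetric $H$ and real $s$, Golden--Thompson and $\log u\le u-1$ give
\[
\Phi(\Sigma+sH)-\Phi(\Sigma)\le\frac{\tr(We^{\beta sH})-1}\beta
=s\,\tr(WH)+\frac{\beta s^2}2\tr(WH^2)+O(s^3).
\]
Thus $D\Phi(\Sigma)[H]=\tr(WH)$ and $D^2\Phi(\Sigma)[H,H]\le\beta\,\tr(WH^2)$.
By \eqref{eq:chain} and Lemma \ref{lem:third},
\[
\LL N\le-\tr(W\Sigma^2)+\frac\beta2\tr\Big(W\sum_iH_i^2\Big)
\le2\beta\Psi_k^2\op{\Sigma}^3 .\qedhere
\]
\end{proof}

\section{Proof of the main theorem}

Write $L=\ell(0,0)=-\log(\mu(A)\mu(B))$, and define $T>0$ by
\[
\frac1T=129\,\big(\beta\Psi_k^2+b^2L\big).
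\]

\begin{prop}\label{prop:tilt}
There is $\theta\in\R^k$ such that
$\mu_{T,\theta}(A)\,\mu_{T,\theta}(B)\ge\big(\mu(A)\mu(B)\big)^4$.
\end{prop}

\begin{proof}
Choose $\varepsilon>0$ with $\varepsilon k+4R\sqrt\varepsilon\le1$. On
$[0,T]\times\R^k$, consider
\[
F(t,\theta)=N+\frac\ell L+\varepsilon|\theta|^2-\frac tT .
\]
The first three terms are nonnegative, so $F\ge\varepsilon|\theta|^2-1$ and $F$
attains its minimum at some point $(t,\theta)$. Since $F(0,0)\le3$, those three
terms add up to at most $4$ there. In particular, at this point,
\begin{equation}\label{eq:atmin}
\op{\Sigma}\le4,\qquad \ell\le4L,\qquad |\theta|\le2/\sqrt\varepsilon .
\end{equation}
Insert these bounds in Lemmas \ref{lem:cov} and \ref{lem:sets}, and use
$\LL|\theta|^2=k+2a\cdot\theta$. We obtain
\[
\LL F(t,\theta)\le128\,\beta\Psi_k^2+128\,b^2L
+\big(\varepsilon k+4R\sqrt\varepsilon\big)-\frac1T
\le1-\beta\Psi_k^2-b^2L<0 .
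\]
If $t<T$, minimality would give $\partial_tF\ge0$, $\nabla F=0$ and
$\Delta F\ge0$, and hence $\LL F\ge0$. So $t=T$, and the bound $\ell\le4L$ in
\eqref{eq:atmin} is the claim.
\end{proof}

It remains to prove \eqref{eq:two} with $\sigma=1$. Let $d(A,B)\ge r>0$. We may
assume that both sets have positive measure. The potential of the measure
$\mu_{T,\theta}$ given by Proposition \ref{prop:tilt} is $V+T|y|^2/2$ plus an
affine function. As $|x|^2=|P_Ex|^2+|y|^2$, inequality \eqref{eq:gauss} applies
to this measure with $\kappa=\min(\eta,T)$. Therefore
\[
e^{-4L}\le\mu_{T,\theta}(A)\,\mu_{T,\theta}(B)\le e^{-\min(\eta,T)\,r^2/4},
\]
and so
\[
r^2\le16L\Big(\frac1\eta+\frac1T\Big)\lesssim L^2+\frac L\eta+\beta\Psi_k^2L .
\]
Comparing $r^2$ with the largest of the last three terms yields
\[
L\ge c\min\Big(r,\ \eta r^2,\ \frac{r^2}{\Psi_k^2\beta}\Big).
\]
This is \eqref{eq:two}. By Lemma \ref{lem:red}, both parts of Theorem
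\ref{thm:main} follow. \qed

\end{document}
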